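\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\s}{{\mathbb S}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Seiberg-Witten invariants of $3$-orbifolds by smoothing]
{Seiberg-Witten invariants of $3$-orbifolds by smoothing the cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of W.~Chen's theorem that the Seiberg-Witten invariant of a
$3$-orbifold is determined by that of its underlying manifold. The cone singularity is
rounded off so that the curvature term of the Weitzenb\"ock formula stays bounded below,
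and the implicit function theorem then matches the monopoles one by one. No gluing theorem
is used.
\end{abstract}
\keywords{Seiberg-Witten invariants, $3$-orbifolds, cone metrics, Weitzenb\"ock formula.}

\maketitle

\section{Introduction}

Let $Y$ be a closed, connected, oriented $3$-orbifold which is singular along a link, and
assume that the underlying manifold $|Y|$ has $b_1\geq 1$. Fix a component $l$ of the link,
of multiplicity $\alpha$, and write $Y_0$ for the orbifold in which the multiplicity of $l$
has been reset to $1$. The purpose of this paper is to give a direct proof of the following
theorem of Chen \cite[Theorem 1.1]{C}.

\begin{thm}\label{main}
There is a canonical surjection $\phi$ from the set $S_Y$ of $Spin^c$-structures of $Y$ onto
the corresponding set $S_{Y_0}$, with $\alpha$ elements in each fiber, such that
$$
SW_Y(\xi)=SW_{Y_0}(\phi(\xi))\quad\mbox{for every }\xi\in S_Y.
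$$
\end{thm}

\begin{rem}
(1) The invariants are those of Meng-Taubes \cite{MT}, extended to orbifolds by Baldridge
\cite{Bald}; we recall them in Section 4. As in \cite{C}, both sides are computed with one
homology orientation of $|Y|$ and, if $b_1=1$, with one orientation of $H^1(|Y|;\R)$.

(2) The map $\phi$ is the one considered by Chen, cf.\ Remark \ref{canonical}. The
applications of the theorem in \cite{C}, including the formula for non-K\"ahler surfaces,
therefore follow as they do there.

(3) The proof gives more than an equality of numbers. For suitable metrics and
perturbations, it produces a sign-preserving bijection between the two moduli spaces.

(4) A variant for orbifolds with torus boundary is mentioned in \cite[Remark 1.2(3)]{C}.
We treat the theorem itself, which concerns closed orbifolds.
\end{rem}

Chen's proof passes to $\s^1\times Y$ and cuts it along a $3$-torus around $\s^1\times l$.
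It then applies orbifold versions of the gluing theorems of Morgan-Mrowka-Szab\'o \cite{MMS}
and Taubes \cite{T}. Each of these rests on the analysis of moduli spaces with cylindrical
ends, and each covers only some of the cases.

The proof below stays on closed $3$-orbifolds and has no cases. It is based on one
computation. In a polar frame around $l$, the flat connection on spinors is
$d+i\diag(p,q)\,d\theta$. Here $(p,q)=(0,1)$ on $Y_0$, while
$(p,q)=(\beta/\alpha,(\beta+1)/\alpha)$ on $Y$ for an integer $0\leq\beta<\alpha$. If $p$
and $q$ are allowed to depend on the distance to $l$, the curvature term of the
Weitzenb\"ock formula is a positive multiple of $\diag(p',-q')$. Since
$$
0\leq \frac{\beta}{\alpha}<\frac{\beta+1}{\alpha}\leq 1,
$$
one can go from the first pair to the second, inside an arbitrarily thin tube, with $p$
non-decreasing and $q$ non-increasing. All the curvature created in the tube then has the
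favorable sign. As a result, the equations on $Y_0$, written as a fixed point problem in
$L^4$, are a $C^1$-small perturbation of those on $Y$.

Several ingredients have precedents. Approximating a metric which is singular in codimension
two by smooth metrics, with perturbations that concentrate along the singular set, is a
device used by Biquard \cite{Biq} and Rollin \cite{R}. They obtain monopoles for cusp
metrics on $4$-manifolds as limits, and theirs is the closest earlier method known to us.
The use of positive curvature to keep spinors from concentrating comes from the surgery
theory of the Dirac operator, see B\"ar-Dahl \cite{BD}. Codimension two, and the removal of
singularities there, is treated by Ammann-Dahl-Humbert \cite{ADH}. What we add is the
smoothing described above, for which the inverse operators converge in norm, so that
monopoles persist in both directions and keep their signs.

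Section 2 constructs $\phi$. The smoothing and the convergence of the linear operators are
the subject of Section 3, and the moduli spaces are compared in Section 4. Apart from the
definition of the invariants, we use only standard elliptic theory, Hodge theory and
Leray-Schauder degree. The first two hold on closed orbifolds as on manifolds
(cf.\ \cite{Bald,LeB}).

\section{The map $\phi:S_Y\rightarrow S_{Y_0}$}

Choose a tubular neighborhood $N$ of $l$ which avoids the rest of the singular set. Give it
positively oriented coordinates $(t,r,\theta)$, where $t,\theta\in\R/2\pi\Z$ and
$0\leq r\leq 3$, so that $(t,z)$ with $z=re^{i\theta/\alpha}$ are uniformizing coordinates
for $Y$. As smooth coordinates for $Y_0$ we take $(t,re^{i\theta})$. (Using $z^\alpha$
instead only reparametrizes $r$.) Thus $Y\setminus l=Y_0\setminus l$.

All our metrics agree with a fixed one outside $N$, and on $N$ they have the form
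\begin{equation}\label{metric}
dt^2+dr^2+f(r)^2d\theta^2,\qquad f(r)=r/\alpha\ \mbox{ for } r\geq 2.
\end{equation}
Such a metric is smooth on $Y$ if $f=r/\alpha$ near $r=0$, and on $Y_0$ if $f=r$ near $r=0$.
Put $(e^1,e^2,e^3)=(dt,dr,f\,d\theta)$. We regard a $Spin^c$-structure as a Hermitian bundle
of rank two with a Clifford multiplication $\rho$. A \emph{framed structure} is a
$Spin^c$-structure $S$ on $Y\setminus l$ together with a unitary trivialization over
$N\setminus l$, called the \emph{polar frame}, in which $\rho(e^1),\rho(e^2),\rho(e^3)$ are
$$
\sigma_1=\begin{pmatrix} i&0\\0&-i\end{pmatrix},\quad
\sigma_2=\begin{pmatrix} 0&-1\\1&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix} 0&i\\i&0\end{pmatrix}.
$$
When $f$ is changed we keep the bundle and these matrices, which is the usual way of
comparing $Spin^c$-structures for different metrics.

Let $S$ be a framed structure and let $0\leq\beta<\alpha$ be an integer. We extend $S$ over
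$Y$ by declaring a spinor $\psi=(\psi_1,\psi_2)$ to be smooth when
\begin{equation}\label{extend}
\tilde\psi=(e^{i\beta\theta/\alpha}\psi_1,\;e^{i(\beta+1)\theta/\alpha}\psi_2)
\end{equation}
is a smooth function of $(t,z)$. If $z=x+iy$, then near $l$ the forms $dt,dx,dy$ act on
$\tilde\psi$ by $\sigma_1,\sigma_2,\sigma_3$. Hence the extension is a $Spin^c$-structure on
$Y$, which we call $S^\beta$. The same rule with $(\alpha,\beta)$ replaced by $(1,0)$ extends
$S$ to a $Spin^c$-structure $|S|$ on $Y_0$.

\begin{lem}\label{bijection}
The assignment $S^\beta\mapsto(|S|,\beta)$ is a well-defined bijection from $S_Y$ to
$S_{Y_0}\times\{0,\dots,\alpha-1\}$.
\end{lem}

\begin{proof}
Two $Spin^c$-structures on $N\subset Y$ differ by an orbifold line bundle. As $N$ retracts
onto the circle $l$, such a bundle is determined by the weight of its $\Z_\alpha$-action
along $l$. Hence every element of $S_Y$ has the form $S^\beta$. It determines $\beta$, which
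is the weight on the $i$-eigenspace of $\rho(dt)$.

Call two framed structures equivalent if there is an isomorphism between them which near
$l$, in the polar frames, is multiplication by $e^{ikt}$ for some $k\in\Z$. An equivalence
extends across $l$ to an isomorphism $S^\beta\to S'^{\beta}$. Conversely, an isomorphism
$S^\beta\to S'^{\beta}$ is given over $N$ by a smooth function $N\to\s^1$. Writing this
function as $e^{ikt+i\varphi}$ with $\varphi$ real, and cutting $\varphi$ off near $l$, we
get an equivalence. So $S_Y$ is the product of the set of equivalence classes with
$\{0,\dots,\alpha-1\}$. The same argument identifies $S_{Y_0}$ with the set of equivalence
classes.
\end{proof}

\begin{defn}
We set $\phi(S^\beta)=|S|$. By Lemma \ref{bijection}, $\phi$ is onto and each fiber has
$\alpha$ elements.
\end{defn}

\begin{rem}\label{canonical}
The map $\phi$ is canonical. Indeed, the polar frame trivializes the determinant line bundle
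over $\partial N$. By \eqref{extend}, the relative Chern number on a meridian disc is
$(2\beta+1)/\alpha\in(0,2)$ for $\xi=S^\beta$, and it is $1$ for $|S|$. The extensions of
$\xi|_{Y\setminus N}$ over the solid torus $N\subset Y_0$ are classified by this number,
which runs through the odd integers. Hence $\phi(\xi)$ is the unique extension whose Chern
number differs from that of $\xi$ by less than $1$. This description involves no
coordinates, frames or orientation of $l$. It also shows that $\phi$ is the map of
\cite[Definition 2.4]{C}, which replaces $2k+(2\beta+1)/\alpha$ by $2k+1$.
\end{rem}

\section{Proof of Theorem \ref{main}: the linear operators}

From now on $\xi=S^\beta$ is fixed. We construct data indexed by $n\in\{1,2,\dots,\infty\}$.
\emph{A finite index always refers to $(Y_0,\phi(\xi))$, and the index $\infty$ to
$(Y,\xi)$.}

Let $\chi:\R\to[0,1]$ be smooth and non-increasing, equal to $1$ on $(-\infty,\frac12]$ and
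to $0$ on $[1,\infty)$. Put $\chi_n(r)=\chi(nr)$ and $\chi_\infty=0$, and define
$$
f_n(r)=\frac{r}{\alpha}+\Big(1-\frac1\alpha\Big)\chi(r-1)\int_0^r\chi_n(s)\,ds,\qquad
p_n=\frac{\beta}{\alpha}(1-\chi_n),\qquad q_n=p_n+f_n'.
$$
Let $g_n$ be the metric \eqref{metric} with $f=f_n$. In the polar frame, set
$$
\nabla^n=d+i\diag(p_n,q_n)\,d\theta .
$$
This is a $Spin^c$-connection for $g_n$. To see this, note that the Levi-Civita connection
is $\nabla e^1=0$, $\nabla e^2=f_n'\,d\theta\otimes e^3$,
$\nabla e^3=-f_n'\,d\theta\otimes e^2$, while the commutators of $i\diag(p_n,q_n)$ with
$\sigma_1,\sigma_2,\sigma_3$ are $0$, $f_n'\sigma_3$, $-f_n'\sigma_2$. For $r\geq2$ the
connection does not depend on $n$, and we fix one extension of it outside $N$.

Near $l$, the triple $(f_n,p_n,q_n)$ equals $(r,0,1)$ for finite $n$, and
$(r/\alpha,\beta/\alpha,(\beta+1)/\alpha)$ for $n=\infty$. In either case $\nabla^n$ is the
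trivial connection in the corresponding trivialization \eqref{extend}. So $g_n$ and
$\nabla^n$ are smooth on $Y_0$ and on $Y$ respectively. It is clear from the formulas that
\begin{equation}\label{conv}
g_\infty\leq g_n\leq\alpha^2g_\infty,\qquad
(g_n,\nabla^n)\to(g_\infty,\nabla^\infty)
\mbox{ in } C^\infty_{\rm loc}(Y\setminus l).
\end{equation}

Consider triples $u=(h,a,\psi)$ consisting of a real function, a real $1$-form and a spinor.
On $N\setminus l$ we record $a$ by its components in the coframe $(dt,dr,f_n\,d\theta)$.
Then the triples for all $n$ are sections of a single bundle over $Y\setminus l$, and
neither the pointwise norm nor $\rho(a)$ depends on $n$. By \eqref{conv} the volume forms are
uniformly equivalent, so the spaces $L^p$ are also the same for all $n$. We write
$\|\cdot\|_p$ for the norm defined by $g_\infty$. The Sobolev space $L^2_1$ is that of $Y_0$
or of $Y$, according to the index.

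Let $D_n$ be the Dirac operator of $\nabla^n$. With $*$ and $d^*$ taken for $g_n$, define the
self-adjoint elliptic operator
$$
L_n(h,a,\psi)=(d^*a,\;dh+*da,\;D_n\psi).
$$
Its Weitzenb\"ock formula is $L_n^2=\nabla^*\nabla+R_n$. Here $R_n$ is zero on functions, is
the Ricci curvature on $1$-forms, and is $\sum_{j<k}\rho(e^j)\rho(e^k)F_{jk}$ on spinors,
$F$ being the curvature of $\nabla^n$.

\begin{lem}\label{positive}
There is a constant $C$ such that $R_n\geq-C$ for all $n$.
\end{lem}

\begin{proof}
Outside $\{r<1\}$ this follows from \eqref{conv}. For $r\leq1$ we have
$q_n=\frac{\beta+1}{\alpha}+(1-\frac{\beta+1}{\alpha})\chi_n$. Since $0\leq\beta<\alpha$,
$$
p_n'=-\frac\beta\alpha\chi_n'\geq0,\qquad
-q_n'=-\Big(1-\frac{\beta+1}{\alpha}\Big)\chi_n'\geq0 .
$$
Now $F=i\diag(p_n',q_n')\,dr\wedge d\theta$ and $\sigma_2\sigma_3=\diag(-i,i)$. So on
spinors $R_n=f_n^{-1}\diag(p_n',-q_n')\geq0$. The Ricci curvature has eigenvalues $0$ and
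$-f_n''/f_n=(p_n'-q_n')/f_n\geq0$.
\end{proof}

Next we make $L_n$ invertible by a correction which is independent of $n$. Choose loops,
disjoint from $N$ and the singular set, which form a basis of $H_1(|Y|;\Z)$ modulo torsion.
Let $\eta_1,\dots,\eta_{b_1}$ be Poincar\'e dual closed $2$-forms supported near these loops,
and let $\eta_0$ be a $3$-form of integral $1$ supported outside $N$. Put
$P_j(a)=\int a\wedge\eta_j$ and $P=(P_1,\dots,P_{b_1})$, and define
$$
\Pi(h,a,\psi)=\Big(\Big(\int h\,\eta_0\Big){*\eta_0},\;\sum_{j\geq1}P_j(a)\,{*\eta_j},\;
i\psi\Big),\qquad T_n=L_n+\Pi .
$$

\begin{lem}\label{invertible}
For all $n$ and all $s>0$, the operator $L_n+s\Pi:L^2_1\to L^2$ is invertible.
\end{lem}

\begin{proof}
The index is zero, so it suffices to show that any $(h,a,\psi)$ in the kernel vanishes.
Since $D_n$ is self-adjoint, $D_n\psi+is\psi=0$ gives $\psi=0$. Integrating the first
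component of the equation gives $\int h\,\eta_0=0$, and then $d^*a=0$. The second component
is
$$
dh+*\Big(da+s\sum P_j(a)\eta_j\Big)=0 .
$$
One term is exact and the other is coclosed, so both vanish. Thus $h=0$. The classes
$[\eta_j]$ are linearly independent, so $P(a)=0$ and $da=0$. A harmonic $1$-form with zero
periods is zero.
\end{proof}

Each $T_n^{-1}$ is a compact operator $L^2\to L^4$, by Rellich's theorem. The following
proposition contains all the analysis that concerns the singular circle.

\begin{prop}\label{norm}
$T_n^{-1}\to T_\infty^{-1}$ in the norm of operators $L^2\to L^4$.
\end{prop}

\begin{proof}
We first prove the following statement about sequences with finite $n\to\infty$.

\smallskip
$(*)$ \emph{If $u_n\in L^2_1$, the norms $\|u_n\|_2$ are bounded, and $T_nu_n\to w$ weakly in
$L^2$, then a subsequence of $u_n$ converges to $T_\infty^{-1}w$ in $L^4$.}
\smallskip

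The sequence $L_nu_n$ is bounded in $L^2$. By Lemma \ref{positive} and the Weitzenb\"ock
formula, so is the covariant derivative of $u_n$. By Kato's inequality
$|d|u_n||\leq|\nabla u_n|$ and \eqref{conv}, the functions $|u_n|$ are bounded in
$L^2_1(Y_0,g_1)$. Hence $\|u_n\|_6$ is bounded. By H\"older's inequality, the $L^4$-norm of
$u_n$ on $\{r<\delta\}$ is $O(\delta^{1/6})$, uniformly in $n$. Outside each such tube,
\eqref{conv} and Rellich's theorem apply. So a subsequence converges in $L^4$ to some $u$,
and $T_\infty u=w$ holds weakly on $Y\setminus l$.

This equation also holds across $l$. Indeed, let $v$ be a smooth triple on $Y$, and test the
equation against $(1-\chi_k)v$. The term in which the cut-off function is differentiated is
at most a constant times
$$
\sup|v|\cdot\|d\chi_k\|_2\cdot\|u\|_{L^2(\{r<1/k\})}.
$$
This tends to $0$ as $k\to\infty$, because $l$ has codimension two and so $\|d\chi_k\|_2$ is
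independent of $k$. By elliptic regularity $u\in L^2_1$, and thus $u=T_\infty^{-1}w$. This
proves $(*)$.

It follows that the $T_n^{-1}$ are uniformly bounded on $L^2$. Otherwise there would be a
sequence with $\|u_n\|_2=1$ and $T_nu_n\to0$, contrary to $(*)$. Finally, suppose that
$\|w_n\|_2\leq 1$ and $\|T_n^{-1}w_n-T_\infty^{-1}w_n\|_4\geq\delta>0$ along a subsequence.
We may assume that $w_n\to w$ weakly. Then $T_\infty^{-1}w_n\to T_\infty^{-1}w$ in $L^4$ by
compactness, and by $(*)$ a subsequence of $T_n^{-1}w_n$ has the same limit. This is a
contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}: the moduli spaces}

We begin by recalling the definition of the invariants. Let $\tau(\psi)$ be the real
$1$-form with $\langle\tau(\psi),a\rangle=\frac12\langle i\rho(a)\psi,\psi\rangle$ for all
$a$, so that $|\tau(\psi)|=\frac12|\psi|^2$. The Seiberg-Witten equations for the connection
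$\nabla^n+ia$ and the spinor $\psi$ are
\begin{equation}\label{sw}
*da+\tau(\psi)-*\omega_n=0,\qquad D_n\psi+i\rho(a)\psi=0 .
\end{equation}
Here $\omega_n$ is a closed $2$-form, into which the curvature of the determinant connection
of $\nabla^n$ has been absorbed. The gauge transformation $e^{-ik}$ sends $(a,\psi)$ to
$(a+dk,e^{-ik}\psi)$. The left-hand sides of \eqref{sw} form the gradient of the
Chern-Simons-Dirac functional, so at every configuration they are $L^2$-orthogonal to
$(dk,-ik\psi)$ for every real function $k$.

Solutions with $\psi\equiv0$ exist exactly when $[\omega_n]=0$ in $H^2(|Y|;\R)$. We call
$\omega_n$ \emph{admissible} if $[\omega_n]\neq0$ and, in the case $b_1=1$, if $[\omega_n]$
lies in the half-line selected by the orientation of $H^1(|Y|;\R)$. (This is the chamber of
the large perturbations used in \cite{MT}, because $[\omega_n]=0$ is the only wall.)

We write a solution as a triple $c=(0,a_c,\psi_c)$. For $u=(h,a,\psi)$ put
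$$
Q(u)=(0,\;\tau(\psi),\;i\rho(a)\psi-ih\psi),\qquad
B_cu=dQ_c(u)-(\re\langle i\psi_c,\psi\rangle,0,0).
$$
These are pointwise quadratic and bilinear expressions which do not depend on $n$. They are
bounded as maps $L^4\to L^2$ and $L^4\times L^4\to L^2$. The linearization of \eqref{sw} with
gauge fixing, or extended Hessian, is $H_{n,c}=L_n+B_c$, and $c$ is \emph{non-degenerate} if
$H_{n,c}$ is invertible.

The kernel and cokernel of $L_n$ are both $H^0(|Y|;\R)\oplus H^1(|Y|;\R)\oplus\ker D_n$. The
homology orientation and the complex structure of $\ker D_n$ orient the determinant line of
$L_n$. The \emph{sign} of a non-degenerate solution is found by transporting this orientation
along $L_n+sB_c$, $0\leq s\leq1$, and comparing it with the canonical orientation at the
invertible end. The invariant is defined by the following facts (\cite{MT,Lim}, with a
detailed account in \cite{Bo}; see \cite{Bald} for orbifolds).

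\smallskip
\emph{For any metric and a generic admissible perturbation, there are finitely many solutions
up to gauge and all are non-degenerate. For every metric and admissible perturbation with
this property, the sum of the signs is the same number, namely the Seiberg-Witten invariant.}
\smallskip

It is convenient to express the sign through $T_n$. If $K$ is compact and $1+K$ is
invertible, the Leray-Schauder degree $\deg(1+K)$ is $(-1)^m$, where $m$ is the total
algebraic multiplicity of the negative eigenvalues of $1+K$. It is locally constant in the
operator norm, and it equals the orientation transport along $1+sK$.

\begin{lem}\label{sign}
There is $\varepsilon=\pm1$, independent of $n$, such that each non-degenerate solution $c$
has sign $\varepsilon\deg\big(1+T_n^{-1}(B_c-\Pi)\big)$, the operator acting on $L^4$.
\end{lem}

\begin{proof}
The operator in question extends $T_n^{-1}H_{n,c}$. Replace the segment from $L_n$ to
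$H_{n,c}$ by the homotopic broken path through $T_n$. The second leg contributes the degree.
By Lemma \ref{invertible}, the only non-invertible operator on the first leg is $L_n$. So
this leg carries the canonical orientation at $T_n$ to the orientation at $L_n$ given by the
map $\ker L_n\to\coker L_n$ that $\Pi$ induces. This map is positive definite on
$H^0\oplus H^1$ and is multiplication by $i$ on $\ker D_n$. It therefore gives the same
orientation as the identity map. On $H^0\oplus H^1$ this is the homology orientation
determined by Poincar\'e duality, which does not involve $n$.
\end{proof}

Now fix a generic admissible form $\omega_\infty$ on $Y$. Radial integration in the
uniformizing chart gives $\omega_\infty=d\mu$ on $N$ with $|\mu|=O(r)$. For finite $n$, set
$$
\omega_n=\omega_\infty-d(\chi_n\mu).
$$
This form vanishes near $l$, so it is a closed form on $Y_0$. It has the same class in
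$H^2(|Y|;\R)$ as $\omega_\infty$, so it is admissible. The forms $\omega_n$ are uniformly
bounded and agree with $\omega_\infty$ outside $\{r<1/n\}$. Hence, by \eqref{conv},
$$
w_n:=(0,*\omega_n,0)\longrightarrow w_\infty\quad\mbox{in }L^2 .
$$

Every solution of \eqref{sw} is gauge equivalent to one with $d^*a=0$. The gauge
transformations which preserve this condition translate $P(a)$ by arbitrary elements of
$2\pi\Z^{b_1}$, and only the constant ones fix $P(a)$. For $n=\infty$ the values of $P(a)$ on
such solutions form finitely many cosets of this lattice. Choose a half-open cube
$\mathcal C\subset\R^{b_1}$ which is a fundamental domain for the lattice, and whose boundary
contains none of these values. For any $n$, call a solution \emph{normalized} if $d^*a=0$ and
$P(a)\in\mathcal C$. Each gauge class contains a normalized solution, which is unique up to
multiplying $\psi$ by a constant phase.

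\begin{lem}\label{compact}
Let $u_n=(0,a_n,\psi_n)$ be normalized solutions on $Y_0$, with $n\to\infty$. Then a
subsequence converges in $L^4$ to a normalized solution on $Y$.
\end{lem}

\begin{proof}
The curvature term in the Weitzenb\"ock formula for $D_n+i\rho(a_n)$ is
$R_n-i\rho(*da_n)$. By \eqref{sw},
$$
-\langle i\rho(*da_n)\psi_n,\psi_n\rangle=2\langle\tau(\psi_n),\tau(\psi_n)-*\omega_n\rangle
\geq\tfrac12|\psi_n|^4-|\omega_n||\psi_n|^2 .
$$
Integrating and using Lemma \ref{positive}, we get
$\frac12\int|\psi_n|^4\leq\int(C+|\omega_n|)|\psi_n|^2$. So $\|\psi_n\|_4$ is bounded. As
$P(a_n)$ is bounded,
$$
T_n(0,a_n,0)=\Big(0,\;{*\omega_n}-\tau(\psi_n)+\sum P_j(a_n)\,{*\eta_j},\;0\Big)
$$
is bounded in $L^2$. By Proposition \ref{norm}, $\|a_n\|_4$ is bounded too. The equations
say that
$$
u_n=T_n^{-1}\big(w_n+\Pi u_n-Q(u_n)\big),
$$
and the expression in parentheses is now bounded in $L^2$. By Proposition \ref{norm} and the
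compactness of $T_\infty^{-1}$, a subsequence of $u_n$ converges in $L^4$. The limit
$(0,a,\psi)$ satisfies the same equation with $n=\infty$, and is smooth by elliptic
regularity. So it solves \eqref{sw} on $Y$ with $d^*a=0$. Finally, $P(a)$ lies in the closure
of $\mathcal C$, and hence in its interior.
\end{proof}

\begin{lem}\label{persist}
Let $c$ be a normalized solution on $Y$, and put
$\lambda(\psi)=\int_Y\re\langle i\psi_c,\psi\rangle$. There is a ball about $c$ in $L^4$
which, for all large finite $n$, contains exactly one solution $c_n$ of \eqref{sw} with
$d^*a=0$ and $\lambda(\psi)=0$. Moreover, $c_n\to c$ in $L^4$, and for large $n$ the solution
$c_n$ is non-degenerate and has the same sign as $c$.
\end{lem}

\begin{proof}
Put $v_0=(*\eta_0,0,0)$, and consider the equation
\begin{equation}\label{ext}
L_nu+Q(u)-\lambda(\psi)v_0=w_n
\end{equation}
for $u=(h,a,\psi)\in L^2_1$. Its solutions are smooth. We claim that they are exactly the
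triples $(0,a,\psi)$ which satisfy \eqref{sw}, $d^*a=0$ and $\lambda(\psi)=0$. Such triples
clearly solve \eqref{ext}. Conversely, integrating the first component of \eqref{ext} gives
$\lambda(\psi)=0$, and then $d^*a=0$. The other two components say that the left-hand sides
of \eqref{sw} equal $-(dh,-ih\psi)$. These two vectors are orthogonal, so both vanish. Since
$[\omega_n]\neq0$, we have $\psi\not\equiv0$, and hence $h=0$.

The solutions of \eqref{ext} are the zeros of the map
$$
\Phi_n:L^4\to L^4,\qquad \Phi_n(u)=u+T_n^{-1}\big(Q(u)-\lambda(\psi)v_0-\Pi u-w_n\big).
$$
By Proposition \ref{norm}, $\Phi_n\to\Phi_\infty$ in $C^1$, uniformly on bounded sets. Also
$\Phi_\infty(c)=0$.

We check that the derivative $A$ of $\Phi_\infty$ at $c$ is invertible. It is the identity
plus a compact operator, so it suffices to show that it is injective. Suppose that $Au=0$.
Then $u=(h,a,\psi)$ solves the linearization of \eqref{ext}. As before, $d^*a=0$ and
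$\lambda(\psi)=0$, and the last two components of $H_{\infty,c}u$ vanish. For a real function
$k$, direct calculation gives
$$
H_{\infty,c}(0,dk,-ik\psi_c)=(\Delta k+|\psi_c|^2k,\,0,\,0).
$$
Both $\Delta+|\psi_c|^2$ and $H_{\infty,c}$ are invertible, so $u=(0,dk,-ik\psi_c)$ for some
$k$. Now $d^*a=0$ makes $k$ constant, and $\lambda(\psi)=0$ makes it zero.

It follows that on a small closed ball about $c$, the maps $u\mapsto u-A^{-1}\Phi_n(u)$ are
contractions with constant $\frac12$ for all large $n$, and preserve the ball. So $\Phi_n$
has a unique zero $c_n$ in this ball, and
$\|c_n-c\|_4\leq2\|A^{-1}\Phi_n(c)\|_4\to0$. Finally,
$$
1+T_n^{-1}(B_{c_n}-\Pi)\longrightarrow1+T_\infty^{-1}(B_c-\Pi)
$$
in the norm of operators on $L^4$, and the limit is invertible. For large $n$ these operators
are therefore invertible and have the same degree as the limit. Lemma \ref{sign} completes
the proof.
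\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assertions about the map $\phi$ were proved in Section 2. Let $c^1,\dots,c^m$ be
normalized solutions representing the gauge classes on $Y$, where $m=0$ is allowed. Let
$c_n^1,\dots,c_n^m$ be the solutions on $Y_0$ given by Lemma \ref{persist}. The values of $P$
at the $c^j$ are interior points of $\mathcal C$, so the $c^j_n$ are normalized for large
$n$. No two of them differ by a constant phase when $n$ is large, since this is true of their
limits. They therefore lie in distinct gauge classes.

For large $n$ there are no other gauge classes on $Y_0$. If there were, choose for infinitely
many $n$ a normalized solution $u_n=(0,a_n,\psi_n)$ which is not equivalent to any $c^j_n$.
By Lemma \ref{compact}, after passing to a subsequence and multiplying by a constant phase,
we have $u_n\to c^j$ for some $j$. Then $\int_Y\langle\psi_{c^j},\psi_n\rangle$ tends to a
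positive number. Multiplying $\psi_n$ by phases which tend to $1$, we can make this integral
real, which means that $\lambda(\psi_n)=0$ in Lemma \ref{persist}. The uniqueness in that
lemma gives $u_n=c_n^j$ for large $n$, a contradiction.

Thus for large $n$ the solutions on $Y_0$ are finite in number up to gauge and
non-degenerate, and $c^j\mapsto c^j_n$ is a sign-preserving bijection between the two moduli
spaces. Both perturbations are admissible, so $SW_Y(\xi)=SW_{Y_0}(\phi(\xi))$.
\end{proof}

\end{document}
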